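\documentclass{article}

\usepackage{mathptmx}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\frames}{\mathcal{F}^{d,N}_{\blam}(\br)}
\newcommand{\St}{\mathcal{V}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Diagonal Scaling and Full Spark Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

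\begin{document}

\maketitle

\begin{abstract}
Fix the singular values and the column norms of a $d\times N$ matrix. Needham and Shonkwiler proved that, over $\C$, almost every matrix with these data has all of its $d\times d$ minors nonzero, provided that the data satisfy the strict Schur--Horn inequalities. Their proof goes through singular symplectic reduction and toric geometry. We give a short proof based on the Cauchy--Binet formula. We perturb a given matrix so that no minor vanishes, restore its column norms by a diagonal scaling, and use the inequality $\log t\le t-1$ to see that the result is close to where we started. The argument does not assume the Schur--Horn theorem, and it applies without change over $\R$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\K$ be $\R$ or $\C$. A \emph{frame} for $\K^d$ is a list of vectors $f_1,\dots,f_N$ which spans $\K^d$. It encodes a signal $v$ by the measurements $\langle v,f_i\rangle$, and it is \emph{full spark} if any $d$ of its vectors form a basis, so that any $d$ measurements determine the signal. Such frames are useful in the presence of erasures and in sparse recovery~\cite{ACM}. Since one often needs to prescribe the lengths of the vectors and the singular values of the encoding as well, it is natural to ask whether a typical frame meeting these constraints is full spark.

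Cahill, Mixon, and Strawn~\cite[Theorem~1.6]{CMS} showed that generic unit-norm tight frames are full spark, by studying the connectivity and irreducibility of the varieties they form. Needham and Shonkwiler~\cite{NS} then settled the question for arbitrary norms and singular values over $\C$. They realize a quotient of the frame space as a singular symplectic reduction, construct a torus action on a dense part of it, compute the dimension of the moment polytope, and apply the Duistermaat--Heckman theorem. They also sketch an argument by geometric invariant theory for density in the unit-norm tight case, and they ask whether their theorem has real and quaternionic analogs.

This paper makes two contributions:
\begin{itemize}
\item We give a short proof of the whole theorem of Needham and Shonkwiler. Apart from linear algebra and calculus, it uses only a textbook fact about semialgebraic sets, which converts density into full measure. The strategy of perturbing and then rescaling is the one used by Hamilton and Moitra~\cite{HM} for the Paulsen problem, where it produces a full spark frame close to any real unit-norm tight frame. The rescaling we need goes back to Barthe~\cite{Barthe} and Forster~\cite{Forster} for tight frames, and to Franks~\cite{Franks} for general spectra. What we add is Proposition~\ref{prop:close}, which shows in a few lines that the rescaled frame stays close, for every spectrum and even at singular points of the frame space.
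\item The proof does not depend on the field, so it answers the real case of the question in~\cite{NS}. To our knowledge this case is new for general norms and spectra.
\end{itemize}

\paragraph{Notation and statement of the main theorem.}

We identify a frame with the matrix $F=[f_1\mid\cdots\mid f_N]\in\K^{d\times N}$, and we write $[m]=\{1,\dots,m\}$. When $\K=\R$, ``unitary'' means orthogonal. Let $\blam=(\lambda_1,\dots,\lambda_d)$ and $\br=(r_1,\dots,r_N)$ be nonincreasing lists of positive numbers. The \emph{frame space} $\frames$ consists of all $F\in\K^{d\times N}$ for which $FF^*$ has spectrum $\blam$ and $\|f_i\|^2=r_i$ for all $i$. It is a compact real algebraic set. If $n$ is its Hausdorff dimension, we equip it with $n$-dimensional Hausdorff measure $\mathcal{H}^n$; the normalization will play no role.

Put $\lambda_i=0$ for $i>d$ and define the \emph{gaps}
\[
g_m=\sum_{i=1}^m(\lambda_i-r_i),\qquad m\in[N].
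\]
The list $\br$ is \emph{$\blam$-admissible} if $g_N=0$ and $g_1,\dots,g_d\ge0$. It is \emph{strongly $\blam$-admissible} if $g_N=0$ and $g_1,\dots,g_d>0$.

\begin{thm}[{\cite[Theorem~1.1]{NS} for $\K=\C$}]\label{thm:main}
Let $\K=\R$ or $\C$, let $N>d\ge1$, and let $\blam$ and $\br$ be as above.
\begin{enumerate}
\item When $\br$ is not $\blam$-admissible, $\frames$ is empty.
\item When $\br$ is $\blam$-admissible but not strongly so, $\frames$ is nonempty and contains no full spark frame.
\item When $\br$ is strongly $\blam$-admissible, $\frames$ is nonempty, and the full spark frames form a dense subset of full measure.
\end{enumerate}
\end{thm}

Unit-norm tight frames correspond to $\br=(1,\dots,1)$ and $\blam=(N/d,\dots,N/d)$. These data are strongly admissible for $N>d$, and for $N=d$ every frame is a basis. This gives:

\begin{cor}
For $N\ge d\ge1$, almost every unit-norm tight frame of $N$ vectors in $\R^d$ or $\C^d$ is full spark.
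\end{cor}

\paragraph{Structure of the paper.}

Section~\ref{sec:plucker} expresses the column norms of a frame in terms of minors. Section~\ref{sec:scaling} constructs the rescaling and estimates how far it moves a frame. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}, and Section~\ref{sec:discussion} contains closing comments.

\section{Pl\"ucker Coordinates on Frame Space}\label{sec:plucker}

From now on $N>d$. Let $\Lambda=\diag(\blam)$ and let
\[
\St=\{V\in\K^{d\times N}: VV^*=\Id_d\}
\]
be the compact set of matrices with orthonormal rows. By the singular value decomposition, the frames with spectrum $\blam$ are the matrices $F=U\Lambda^{1/2}V$ with $U$ unitary and $V\in\St$. The squared column norms of such a frame form the diagonal of $F^*F=V^*\Lambda V$, which we denote by $\mu(V)\in\R^N$. Thus
\[
\frames=\{U\Lambda^{1/2}V: U\text{ unitary},\ V\in\St,\ \mu(V)=\br\}.
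\]

The letter $S$ will always range over the subsets of $[N]$ with $1\le|S|\le d$. We write $\one_S\in\R^N$ for the indicator vector of $S$, and $x(S)=\sum_{i\in S}x_i$ for $x\in\R^N$. For $A\in\K^{d\times N}$, let $A_k$ consist of the first $k$ rows of $A$, and let the \emph{Pl\"ucker coordinate} $p_S(A)$ be the minor of $A_{|S|}$ on the columns in $S$. Call $A$ \emph{generic} if every $p_S(A)$ is nonzero. The frame $U\Lambda^{1/2}V$ is full spark exactly when $p_S(V)\ne0$ for all $S$ of size $d$, and in particular whenever $V$ is generic.

We weight these coordinates by the differences of the eigenvalues:
\[
c_k=\lambda_k-\lambda_{k+1}\ge0\quad(k\in[d]),\qquad c_S=c_{|S|}.
\]
Note that $c_d=\lambda_d>0$. Since $\lambda_i=c_i+\dots+c_d$, we have
\begin{equation}\label{eq:layers}
\sum_{k=1}^d c_k(y_1+\dots+y_k)=\sum_{i=1}^N\lambda_iy_i
\qquad\text{and}\qquad
V^*\Lambda V=\sum_{k=1}^d c_kV_k^*V_k
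\end{equation}
for all $y\in\R^N$ and $V\in\St$. The next lemma is the classical formula for the moment map of a flag manifold~\cite{GGMS,GS}.

\begin{lem}\label{lem:moment}
For $V\in\St$ and $k\in[d]$,
\[
\sum_{|S|=k}|p_S(V)|^2=1,\qquad
\sum_S c_S|p_S(V)|^2=\lambda_1,\qquad
\mu(V)=\sum_S c_S|p_S(V)|^2\,\one_S.
\]
\end{lem}

\begin{proof}
By Cauchy--Binet, the first sum is $\det(V_kV_k^*)=1$. The second identity follows because $\sum_kc_k=\lambda_1$. If $v$ is the $i$th column of $V_k$, then Cauchy--Binet applied to $V_k$ with this column deleted gives
\[
\sum_{|S|=k,\ i\notin S}|p_S(V)|^2=\det(\Id_k-vv^*)=1-\|v\|^2.
\]
The terms with $i\in S$ therefore sum to $\|v\|^2=(V_k^*V_k)_{ii}$. Multiply by $c_k$, sum over $k$, and use~\eqref{eq:layers}.
\end{proof}

\section{Diagonal Scaling}\label{sec:scaling}

\subsection{Restoring the Norms}

The Gram--Schmidt process, applied to the rows of a $d\times N$ matrix of rank $d$, multiplies it on the left by a lower triangular matrix with positive diagonal. Hence it multiplies each $p_S$ by a positive number which depends only on $|S|$. We use this in two ways.

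First, \emph{generic matrices are dense in $\St$}. They are dense in $\K^{d\times N}$, since each $p_S$ is a nonzero polynomial, and Gram--Schmidt is continuous, preserves genericity, and fixes $\St$.

Second, for $A\in\St$ and $x\in\R^N$, let $A^x\in\St$ be the result of applying Gram--Schmidt to $A\diag(e^{x_1},\dots,e^{x_N})$. Scaling the columns multiplies $p_S$ by $e^{x(S)}$, and the first identity of Lemma~\ref{lem:moment} determines the remaining factor:
\begin{equation}\label{eq:scaling}
p_S(A^x)=\rho_S\,p_S(A),\qquad
\rho_S=\frac{e^{x(S)}}{z_{|S|}(x)}>0,\qquad
z_k(x)=\Bigl(\sum_{|S|=k}e^{2x(S)}|p_S(A)|^2\Bigr)^{1/2}.
\end{equation}
To choose $x$, we minimize
\[
\psi_A(x)=\sum_{k=1}^d c_k\log z_k(x)-\langle\br,x\rangle,
\]
which satisfies $\psi_A(0)=0$. This is a Kempf--Ness function~\cite{KN}. Up to normalization, it is the objective in~\cite{Barthe} when $\blam$ is constant, and it appears for general $\blam$ in the work of Franks~\cite{Franks}, who also derives the Schur--Horn theorem by scaling. The following proposition is thus known in substance, but its proof is short.

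\begin{prop}\label{prop:scale}
Let $\br$ be strongly $\blam$-admissible and let $A\in\St$ be generic. Then $\psi_A$ attains its minimum on $\R^N$. At any minimizer $x$, the matrix $A^x$ is generic and $\mu(A^x)=\br$.
\end{prop}

\begin{proof}
The gaps $g_1,\dots,g_{N-1}$ are all positive: this is the hypothesis for $m\le d$, and $g_m=r_{m+1}+\dots+r_N$ for $d<m<N$. Let $g>0$ be the least of them, and let $\delta=\min_S|p_S(A)|>0$.

Given $x$, let $y_1\ge\dots\ge y_N$ be its entries in sorted order. Keeping a single term of the sum defining $z_k$ gives $z_k(x)\ge\delta e^{y_1+\dots+y_k}$. Also $\langle\br,x\rangle\le\langle\br,y\rangle$, because $\br$ is nonincreasing. By~\eqref{eq:layers} and summation by parts, using $g_N=0$,
\[
\psi_A(x)-\lambda_1\log\delta\ \ge\ \sum_{i=1}^N(\lambda_i-r_i)y_i
\ =\ \sum_{m=1}^{N-1}g_m(y_m-y_{m+1})\ \ge\ g\,(y_1-y_N).
\]
So $\psi_A$ tends to infinity on the hyperplane $\sum_i x_i=0$. Adding $t$ to every entry of $x$ changes $\psi_A$ by $t(\sum_kkc_k-\sum_ir_i)=tg_N=0$. Hence $\psi_A$ has a global minimum.

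By~\eqref{eq:scaling}, $A^x$ is generic for every $x$. Differentiating $\psi_A$ and applying Lemma~\ref{lem:moment} gives
\[
\nabla\psi_A(x)=\sum_S c_S\,\rho_S^2\,|p_S(A)|^2\,\one_S-\br=\mu(A^x)-\br,
\]
and this vanishes at a minimizer.
\end{proof}

\subsection{Staying Close}

Suppose now that $A$ is a small perturbation of a matrix $V$ which already satisfies $\mu(V)=\br$. We want to know that $A^x$ remains near $V$. One cannot simply argue that the minimizer $x$ is small.

\begin{example}
Take $\blam=(2,2)$, $\br=(1,1,1,1)$, and the singular point considered in~\cite{NS},
\[
\Lambda^{1/2}V=\begin{pmatrix}1&1&0&0\\0&0&1&1\end{pmatrix}.
\]
By Lemma~\ref{lem:moment}, $\mu(A^x)=\br$ forces $|p_{\{1,2\}}(A^x)|=|p_{\{3,4\}}(A^x)|$, so
$e^{x_1+x_2-x_3-x_4}=|p_{\{3,4\}}(A)/p_{\{1,2\}}(A)|$.
Both minors vanish at $V$, and their ratio is unbounded as $A\to V$.
\end{example}

Instead of estimating $x$, we use only that $\psi_A(x)\le\psi_A(0)$. The first step below is the likelihood inequality for log-linear models, familiar from Csisz\'ar's work on $I$-projections~\cite{Csiszar}; see~\cite{AKRS} for the connection between such models and torus actions.

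\begin{prop}\label{prop:close}
Let $\br$ be strongly $\blam$-admissible, let $V\in\St$ satisfy $\mu(V)=\br$, and let $0<\epsilon<1$. Then there is a generic $W\in\St$ with $\mu(W)=\br$ and
\[
\sum_S c_S\,|p_S(W)-p_S(V)|^2\le2\lambda_1\epsilon.
\]
\end{prop}

\begin{proof}
Choose a generic $A\in\St$ so close to $V$ that
\begin{equation}\label{eq:near}
\Re\bigl(p_S(A)\overline{p_S(V)}\bigr)\ge(1-\epsilon)|p_S(V)|^2\qquad\text{for all }S.
\end{equation}
This is possible by continuity, since the condition is automatic when $p_S(V)=0$. Let $x$ minimize $\psi_A$ and put $W=A^x$. By Proposition~\ref{prop:scale}, $W$ is generic and $\mu(W)=\br$.

Let $\rho_S$ be as in~\eqref{eq:scaling} and set $w_S=c_S|p_S(V)|^2\ge0$. Lemma~\ref{lem:moment} gives $\sum_{|S|=k}w_S=c_k$ and $\sum_Sw_S\,x(S)=\langle\mu(V),x\rangle=\langle\br,x\rangle$. Therefore
\[
\sum_Sw_S\log\rho_S=\langle\br,x\rangle-\sum_{k=1}^d c_k\log z_k(x)=-\psi_A(x)\ge-\psi_A(0)=0.
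\]
Since $\rho_S\ge1+\log\rho_S$, it follows that $\sum_Sw_S\rho_S\ge\sum_Sw_S=\lambda_1$. Now expand the square, and use Lemma~\ref{lem:moment} and~\eqref{eq:near}:
\begin{align*}
\sum_Sc_S|p_S(W)-p_S(V)|^2
&=2\lambda_1-2\sum_Sc_S\,\rho_S\Re\bigl(p_S(A)\overline{p_S(V)}\bigr)\\
&\le2\lambda_1-2(1-\epsilon)\sum_Sw_S\rho_S\ \le\ 2\lambda_1\epsilon.\qedhere
\end{align*}
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

Recall that a subset of a real vector space is \emph{semialgebraic} if it is a finite union of sets each defined by finitely many polynomial equations and inequalities. The one outside result we need is the following.

\begin{thm}[{see \cite[Propositions~2.9.10 and~2.8.13]{BCR}}]\label{thm:semialgebraic}
A nonempty semialgebraic set $X$ is a finite union of smooth submanifolds, and $\dim X$ is the largest of their dimensions. The set $\overline X\setminus X$ is semialgebraic, and it is either empty or of dimension less than $\dim X$.
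\end{thm}

We take the three parts of Theorem~\ref{thm:main} in order.

\begin{enumerate}[leftmargin=*]
\item \emph{When $\br$ is not $\blam$-admissible, $\frames$ is empty.}

\begin{proof}
Suppose $F=U\Lambda^{1/2}V\in\frames$. Then $g_N=\tr FF^*-\tr F^*F=0$. For $m\in[d]$, taking $y=\one_{[m]}$ in~\eqref{eq:layers} gives $\lambda_1+\dots+\lambda_m=\sum_kc_k\min\{k,m\}$, while $r_1+\dots+r_m=\langle\mu(V),\one_{[m]}\rangle$. By Lemma~\ref{lem:moment},
\begin{equation}\label{eq:gap}
g_m=\sum_Sc_S|p_S(V)|^2\bigl(\min\{|S|,m\}-|S\cap[m]|\bigr).
\end{equation}
Every term is nonnegative, so $\br$ is $\blam$-admissible.
\end{proof}

\item \emph{When $\br$ is $\blam$-admissible but not strongly so, $\frames$ is nonempty and contains no full spark frame.}

\begin{proof}
Let $T=\lambda_1+\dots+\lambda_d$. For $m\in[d]$ we have $mT/N<mT/d\le\lambda_1+\dots+\lambda_m$. Hence the list $(1-t)\br+t(T/N,\dots,T/N)$ is strongly $\blam$-admissible for $0<t\le1$, and it lies in $\mu(\St)$ by Proposition~\ref{prop:scale}. Since $\mu(\St)$ is compact, it contains $\br$, and so $\frames$ is nonempty.

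If $U\Lambda^{1/2}V\in\frames$ were full spark, the term $S=\{2,\dots,d+1\}$ in~\eqref{eq:gap} would give $g_m\ge\lambda_d|p_S(V)|^2>0$ for every $m\in[d]$. Then $\br$ would be strongly $\blam$-admissible.
\end{proof}

\item \emph{When $\br$ is strongly $\blam$-admissible, $\frames$ is nonempty, and the full spark frames form a dense subset of full measure.}

\begin{proof}
The set $X$ of full spark frames in $\frames$ is nonempty by Proposition~\ref{prop:scale}.

To prove density, let $F=U\Lambda^{1/2}V\in\frames$. Proposition~\ref{prop:close} gives generic $W^{(j)}\in\St$ with $\mu(W^{(j)})=\br$ such that $p_S(W^{(j)})\to p_S(V)$ whenever $c_S>0$. Pass to a subsequence converging to some $W\in\St$. If $c_k>0$, then $W_k$ and $V_k$ have the same $k\times k$ minors, that is, their rows have the same nonzero wedge product. They therefore have the same row space, and the orthogonal projections $W_k^*W_k$ and $V_k^*V_k$ are equal. By~\eqref{eq:layers}, $W^*\Lambda W=V^*\Lambda V=F^*F$. Frames with equal Gram matrices differ by a unitary matrix, so $F=U'\Lambda^{1/2}W$ with $U'$ unitary. Thus $F$ is the limit of the frames $U'\Lambda^{1/2}W^{(j)}\in X$.

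We have shown that $\overline X=\frames$. The set $X$ is semialgebraic, since it is obtained by fixing the column norms and the characteristic polynomial of $FF^*$ and requiring the $d\times d$ minors to be nonzero. Let $n=\dim X$. By Theorem~\ref{thm:semialgebraic}, $X$ is a finite union of submanifolds of largest dimension $n$, and $\frames\setminus X$ is a finite union of submanifolds of smaller dimension. Hence $\frames$ has Hausdorff dimension $n$, and
\[
\mathcal{H}^n\bigl(\frames\setminus X\bigr)=0<\mathcal{H}^n(X).\qedhere
\]
\end{proof}
\end{enumerate}

\section{Discussion}\label{sec:discussion}

The criterion for $\frames$ to be nonempty is the frame version of the Schur--Horn theorem~\cite{Horn,CL}. It is quoted in~\cite{NS}, whereas here it comes out of the same two ingredients as the rest of the proof: Lemma~\ref{lem:moment} gives necessity and Proposition~\ref{prop:scale} gives sufficiency. Likewise, we never had to locate the singular points of $\frames$ or compute its dimension. The price is that our argument says nothing about the toric structure found in~\cite{NS}, which describes the measure on complex frame spaces in much more detail than is needed to identify a null set.

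Proposition~\ref{prop:scale} also constructs full spark frames with any strongly admissible data: choose $A\in\St$ at random and minimize the convex function $\psi_A$ of $N$ variables. We make no claim that the resulting frames are uniformly distributed, and it would be interesting to know their distribution. Finally, we have not treated quaternionic frames, for which the minors used here would need to be replaced, perhaps by those of the associated $2d\times2N$ complex matrix.

\begin{thebibliography}{99}

\bibitem{ACM}
B.~Alexeev, J.~Cahill, and D.~G. Mixon.
Full spark frames.
\emph{J. Fourier Anal. Appl.} 18 (2012), 1167--1194.

\bibitem{AKRS}
C.~Am\'endola, K.~Kohn, P.~Reichenbach, and A.~Seigal.
Toric invariant theory for maximum likelihood estimation in log-linear models.
\emph{Algebr. Stat.} 12 (2021), 187--211.

\bibitem{Barthe}
F.~Barthe.
On a reverse form of the Brascamp--Lieb inequality.
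\emph{Invent. Math.} 134 (1998), 335--361.

\bibitem{BCR}
J.~Bochnak, M.~Coste, and M.-F. Roy.
\emph{Real Algebraic Geometry}.
Springer, Berlin, 1998.

\bibitem{CMS}
J.~Cahill, D.~G. Mixon, and N.~Strawn.
Connectivity and irreducibility of algebraic varieties of finite unit norm tight frames.
\emph{SIAM J. Appl. Algebra Geom.} 1 (2017), 38--72.

\bibitem{CL}
P.~G. Casazza and M.~T. Leon.
Existence and construction of finite frames with a given frame operator.
\emph{Int. J. Pure Appl. Math.} 63 (2010), 149--157.

\bibitem{Csiszar}
I.~Csisz\'ar.
$I$-divergence geometry of probability distributions and minimization problems.
\emph{Ann. Probab.} 3 (1975), 146--158.

\bibitem{Forster}
J.~Forster.
A linear lower bound on the unbounded error probabilistic communication complexity.
\emph{J. Comput. System Sci.} 65 (2002), 612--625.

\bibitem{Franks}
C.~Franks.
Operator scaling with specified marginals.
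In \emph{Proceedings of the 50th ACM Symposium on Theory of Computing}, 2018. Full version: arXiv:1801.01412.

\bibitem{GGMS}
I.~M. Gelfand, R.~M. Goresky, R.~D. MacPherson, and V.~V. Serganova.
Combinatorial geometries, convex polyhedra, and Schubert cells.
\emph{Adv. Math.} 63 (1987), 301--316.

\bibitem{GS}
I.~M. Gelfand and V.~V. Serganova.
Combinatorial geometries and torus strata on homogeneous compact manifolds.
\emph{Russian Math. Surveys} 42 (1987), no.~2, 133--168.

\bibitem{HM}
L.~Hamilton and A.~Moitra.
The Paulsen problem made simple.
\emph{Israel J. Math.} 246 (2021), 299--313.

\bibitem{Horn}
A.~Horn.
Doubly stochastic matrices and the diagonal of a rotation matrix.
\emph{Amer. J. Math.} 76 (1954), 620--630.

\bibitem{KN}
G.~Kempf and L.~Ness.
The length of vectors in representation spaces.
In \emph{Algebraic Geometry (Copenhagen, 1978)}, Lecture Notes in Math. 732, Springer, 1979, 233--243.

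\bibitem{NS}
T.~Needham and C.~Shonkwiler.
Toric symplectic geometry and full spark frames.
\emph{Appl. Comput. Harmon. Anal.} 61 (2022), 254--287. arXiv:2110.11295.

\end{thebibliography}

\end{document}
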